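\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\begin{document}

\title{Sublinear Confinement of Abelian Magnetic Monopoles in Scalar-Tensor Gravity with Torsion Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abelian magnetic monopoles are studied in scalar-tensor gravity with a torsion potential, where a topological coupling makes the photon massive. The incompatibility between an isolated monopole and the photon mass is established without assuming symmetry or staticity, and in a stronger form: net magnetic charge costs infinite energy even when the string is visible and the dilaton is singular on it. The least energy of a monopole-antimonopole pair at large separation $L$ is then determined by matching upper and lower bounds. The string needs no ultraviolet cutoff. It is found that the energy grows as $L(\ln\ln L)^2/\ln L$ rather than linearly, with a coefficient independent of the magnetic charge and of the photon mass. This law is proved without symmetry assumptions on static asymptotically flat backgrounds, and for the ADM mass of self-gravitating axisymmetric data.
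\end{abstract}

\section{Introduction}

Effective theories of gravity often contain a dilaton and an antisymmetric tensor field, and the latter can be interpreted as a potential for torsion \cite{Hammond}. A topological coupling of this tensor to the electromagnetic potential gives the photon a mass while preserving gauge invariance \cite{CS}. One may then ask what becomes of the magnetic monopoles of Dirac \cite{Dirac}.

Ignatiev and Joshi \cite{IJ} argued that a Proca mass spoils the consistency of the charge-monopole system, and similar difficulties were found for a topological mass \cite{MPH}. Ali, Cafaro, Capozziello and Corda \cite{ACCC} extended the argument to scalar-tensor gravity with torsion. They concluded that a monopole without a visible string is inconsistent with the rotation algebra of a nonrelativistic charge. Their analysis assumes static fields, an isotropic dilaton, a negligible axial current and the Dirac veto.

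Later work in flat space, without a dilaton, showed that the Dirac quantization condition survives a photon mass \cite{GH} and that the string becomes physical \cite{ES}. It also showed that monopoles can exist as confined pairs, in both the Proca and the topologically massive theory \cite{GRWZ,GGRWZ}, as in Nambu's model \cite{Nambu}. For magnetic flux $g$ and photon mass $m$, the potential given in \cite{GRWZ} is
\begin{equation}
-\frac{g^2e^{-mL}}{4\pi L}+\frac{m^2g^2}{8\pi}\,L\,\ln\Big(1+\frac{M_{\rm UV}^2}{m^2}\Big). \label{old}
\end{equation}
It is asymptotically linear, and its slope diverges with the cutoff $M_{\rm UV}$.

In this work the dilaton is allowed to respond to the monopoles. We first prove the incompatibility of \cite{ACCC} without the assumptions listed above, and show that a visible string does not rescue an isolated monopole. We then prove that the linear law (\ref{old}) is replaced by
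\begin{equation}
V(L)\simeq \pi f^2L\,\frac{w^2+2w}{\Lambda},\qquad \Lambda=\ln(mL),\qquad we^w=\kappa\Lambda,\qquad \kappa=\frac{mg}{2\pi f}, \label{law}
\end{equation}
where $f$ normalizes the dilaton. The relative error is $O(\ln\Lambda/\Lambda)$ on a fixed background. It is $O((\ln\Lambda)^2/\Lambda)$ for axisymmetric data with gravitational backreaction.

Several ingredients are borrowed. The Bogomol'nyi bound for axion-dilaton strings and their logarithmic core profile come from \cite{GSVY,DGHR}. The classical running of couplings on codimension-two defects is discussed in \cite{GW} and applied to such strings in \cite{LMMV}. Strings with singular cores in massive photon theories appear in \cite{Reece}, and gauged axion-dilaton strings with a potential in \cite{DBD}. Dilatonic flux tubes for a massless photon were proposed as a confinement mechanism in \cite{GibW}. Estimating energies slice by slice is standard in Ginzburg-Landau theory \cite{Sandier}, and our mass formula is that of Brill \cite{Brill,Chr}. To our knowledge, the law (\ref{law}) and the bounds that establish it are new.

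Sections 2 to 4 specify the sources, the Lagrangian and the constraint on the fields. Section 5 treats isolated monopoles and pairs on a fixed background. Section 6 includes the gravitational field of the pair, and Section 7 contains our conclusions.

\section{The Matter Background}

We use the signature $(-,+,+,+)$ and set $\hbar=c=1$. The torsion is the three-form $T=dH$. Dirac fermions couple to it through their axial current, which we write as a one-form $J$ with the coupling constant absorbed.

Monopoles are external sources of flux $\pm g$. The electromagnetic field is $\mathcal F=dA+g\,\delta_\Gamma$, where $\delta_\Gamma$ is the two-form concentrated on the string. On a spatial slice, $\Gamma$ is a locally finite union of oriented $C^1$ arcs that meet only at their end points. Each arc carries a nonzero real weight, and weight is conserved at junctions. A total weight $1$ leaves each monopole and enters each antimonopole. The string may therefore bend, split, or be accompanied by closed loops. No quantization condition is imposed.

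\section{The Total Lagrangian Density}

After a constant rescaling of $H$, the Einstein frame model of \cite{ACCC} takes the form
\begin{equation}
\mathcal L=\frac{R}{16\pi G}{*1}-\frac{f^2}{2}d\phi\wedge *d\phi-\frac12e^{-2\phi}T\wedge *T-\frac12\mathcal F\wedge *\mathcal F+T\wedge(mA-J)+\mathcal L_\psi , \label{lag}
\end{equation}
where $\mathcal L_\psi$ is the torsion-free charged Dirac Lagrangian. We give the dilaton kinetic term the sign required for positive energy, which is opposite to the sign printed in \cite{ACCC}. We also leave $f$ arbitrary; the normalization there corresponds to $f^2=3/16\pi G$. The local photon mass is $me^\phi$.

In all statements about energy we set $J=0$. Other matter with non-negative energy density may be present, and does not affect any lower bound.

\section{Field Equations}

Variation of (\ref{lag}) with respect to $H$ gives
\begin{equation}
dv=\mathcal F-g\,\delta_\Gamma,\qquad v:=\frac1m\big(e^{-2\phi}{*T}+J\big). \label{tors}
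\end{equation}
The one-form $v$ is gauge invariant, and the spatial part of (\ref{tors}) is a constraint that holds at each instant. For $J=0$ the energy density is
\[
\tfrac12f^2|\nabla\phi|^2+\tfrac12m^2e^{2\phi}|\vec v|^2+\tfrac12|\vec B|^2,
\]
plus squares of $\dot\phi$, $\vec E$ and the time component of $v$. We discard these last terms in lower bounds. In trial configurations we set them to zero, which satisfies the Gauss law and makes the momentum density vanish.

We measure lengths in units of $\lambda=g/2\pi f$ and energies in units of $f^2\lambda$. Let $u=\phi+\ln\kappa$, with $\kappa=m\lambda$ as in (\ref{law}). Let $a$ and $b$ be the spatial parts of $2\pi v/g$ and $2\pi\mathcal F/g$. For a spatial metric $\gamma$, the energy density and the constraint become
\begin{equation}
\rho_\gamma=\tfrac12\big(|\nabla u|_\gamma^2+e^{2u}|a|_\gamma^2+|b|_\gamma^2\big),\qquad
\oint_{\partial S}a=\int_Sb-2\pi\,\Gamma\cdot S, \label{basic}
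\end{equation}
where $\Gamma\cdot S$ is the weighted intersection number.

We call a configuration \emph{admissible} if $u$ and $a$ are locally Lipschitz off $\Gamma$, $b$ is locally square integrable away from the monopoles, and the constraint holds on almost every surface of any family of parallel planes or concentric spheres. Nothing is assumed about $u$ on $\Gamma$. Curves have zero capacity in three dimensions, so finite energy implies $u\in H^1_{\rm loc}$. Norms without a subscript $\gamma$ are Euclidean.

\section{Magnetic Charge and the Energy of the String}

\subsection{Energy on a Surface Crossed by the String}

Let $\Sigma$ be a plane or a round sphere that meets $\Gamma$ transversally at finitely many points $x_i$. Let $n_i\ne0$ be the signed weights at these points and put $n=\sum n_i$. Suppose that
\[
E(\Sigma)=\frac12\int_\Sigma\big(|\nabla u|^2+e^{2u}|a|^2+b^2\big)<\infty,
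\]
where only the components pulled back to $\Sigma$ are counted. By the theorems of Sard and Fubini, these conditions hold for almost all the surfaces used below.

Let $C_r$ be the circle of radius $r$ around $x_i$, and put $I(r)=r\oint_{C_r}(|\nabla u|^2+e^{2u}|a|^2)$. Since $\int_0 I\,dr/r$ converges, $I(r_j)\to0$ for some sequence $r_j\to0$. By the Cauchy-Schwarz inequality, the oscillation of $u$ on $C_r$ and the integral $\oint_{C_r}e^u|a|$ are both at most $\sqrt{2\pi I(r)}$. On the other hand, (\ref{basic}) gives $\oint_{C_r}a\to-2\pi n_i\neq0$. Hence
\begin{equation}
\max_{C_{r_j}}u\to-\infty,\qquad \oint_{C_{r_j}}e^u|a|\to0. \label{core}
\end{equation}

Now fix $t$ such that $\{u<t\}$ is bounded, and let $\chi=(e^t-e^u)_+$. Apply Stokes' theorem to $\chi a$ outside the circles $C_{r_j}$ and let $j\to\infty$. By (\ref{core}),
\[
\int_\Sigma(d\chi\wedge a+\chi b)=2\pi n\,e^t .
\]
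On $\{u<t\}$ we have $|d\chi\wedge a|\le\frac12(|\nabla u|^2+e^{2u}|a|^2)$ and $0\le\chi\le e^t$, while $\chi$ vanishes elsewhere. We obtain the Bogomol'nyi-type inequality
\begin{equation}
\frac12\int_{\{u<t\}}\big(|\nabla u|^2+e^{2u}|a|^2\big)\ \ge\ e^t\Big(2\pi|n|-\sqrt{2E(\Sigma)\,|\{u<t\}|}\Big), \label{bog}
\end{equation}
where $|\cdot|$ applied to a set denotes its area.

\subsection{Isolated Monopoles}

Integrating (\ref{tors}) over a closed surface shows that the magnetic flux through it vanishes unless it meets the string. Around the string, the observable $v$ has nonzero circulation. Moreover, the argument for (\ref{core}) is local. It shows that finite energy forces $\phi$ to be unbounded below along the string.

It remains to consider a visible string with a singular dilaton. Suppose that, outside a ball, $\gamma$ is bounded above and below by constant multiples of the Euclidean metric. Suppose also that every large sphere $S_r$ has the same total weight $n\neq0$, and that the exterior energy is finite. Then $\int^\infty E(S_r)\,dr<\infty$, so $rE(S_r)\to0$ along some sequence of radii tending to infinity.

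The mean $\bar u(r)$ of $u$ over $S_r$ stays bounded, because for $r'>r$
\[
|\bar u(r')-\bar u(r)|\le(4\pi r)^{-1/2}\|\nabla u\|_{L^2(|x|>r)} .
\]
The Poincar\'e inequality on $S_r$ gives $|\{u<\bar u-1\}|\le r^2E(S_r)$. With $t=\bar u-1$, inequality (\ref{bog}) becomes
\[
E(S_r)\ge e^{\bar u(r)-1}\big(2\pi|n|-\sqrt2\,rE(S_r)\big).
\]
Along the chosen sequence the left side tends to zero, while the right side stays above a positive constant. This contradiction proves the last part of the following statement.

\begin{result}
(i) For any metric, dilaton, axial current and motion of the sources, a monopole has a visible string.

(ii) An admissible configuration has infinite energy if its dilaton is bounded below near a piece of the string. This includes every isotropic dilaton that is finite for $r>0$.

(iii) If the spatial metric is uniformly equivalent to the Euclidean one near infinity, an admissible configuration with nonzero net magnetic charge has infinite energy outside every ball. No boundary condition on the dilaton is needed.
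\end{result}

Part (iii) applies to self-gravitating and time-dependent fields. Its conclusion excludes the integrable energy density that is required of asymptotically flat initial data.

\subsection{The Monopole-Antimonopole Pair: Lower Bound}

Consider a static background $-N^2dt^2+\gamma$ on $\mathbb R^3$. We assume that $N$ and $\gamma$ are uniformly positive and that $|N-1|+|\gamma-\delta|\le C/(1+|x|)$. Place a monopole at $p$ and an antimonopole at $q$, with $|p-q|=L$. We require $\Gamma$ to be compact and $\phi\to0$ at infinity. To remove the Coulomb self-energy, we omit the term $|b|^2$ inside two cores of fixed radius $r_0$ around $p$ and $q$. Let $V(L)$ be the infimum of
\[
\mathcal E=\int N\rho_\gamma\,dV_\gamma
\]
over admissible configurations.

Fix $\kappa_0$ and let $0<\kappa\le\kappa_0$. In our units $\Lambda=\ln(\kappa L)$, and we take $\Lambda$ large. Positive constants $c$ and $C$ depend only on $\kappa_0$, $r_0$ and the background. Define
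\begin{equation}
\tau=\min_{y\in\mathbb R}\Big(2\pi\kappa e^{-y}+\frac{\pi y^2}{\Lambda}\Big)=\pi\,\frac{w^2+2w}{\Lambda},\qquad \varepsilon=\kappa e^{-w}=\frac w\Lambda , \label{tau}
\end{equation}
where the minimizer $w$ solves $we^w=\kappa\Lambda$. Using $e^w\le1+\kappa\Lambda$ and the trial value $y=0$, we find
\begin{equation}
\frac{c\kappa}{\Lambda}\le\tau\le2\pi\kappa,\qquad \tau\le\frac{C(\ln\Lambda)^2}{\Lambda},\qquad \frac{ce^\Lambda}{\Lambda}\le L\tau\le2\pi e^\Lambda . \label{sizes}
\end{equation}

Choose the $z$-axis so that $p$ and $q$ lie on it at $z=0$ and $z=L$. For the lower bound we may assume $\mathcal E\le2L\tau$, so that $\|\nabla\phi\|_2^2\le Ce^\Lambda$. Integration along $z$ and the Sobolev inequality give, on almost every plane $\Sigma_z$ of constant $z$,
\begin{equation}
\int_{\Sigma_z}\phi^4\le2\|\phi\|_6^3\,\|\nabla\phi\|_2\le C\|\nabla\phi\|_2^4\le Ce^{2\Lambda}. \label{trace}
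\end{equation}
Put $t_1=\ln\kappa-1/\Lambda$. By (\ref{trace}), the bounded set $\{u<t_1\}\subset\Sigma_z$ has area at most $A_1=C\Lambda^4e^{2\Lambda}$. This estimate requires no knowledge of where the string lies.

For $r_0<z<L-r_0$ the plane avoids the cores and has $n=1$. Suppose that $E(\Sigma_z)\le\tau$. Put $A_0=\Lambda^{-2}$ and
\[
t_0=\sup\{t\le t_1:\ |\{u<t\}|\le A_0\}.
\]
Then $|\{u<t_0\}|\le A_0$. By (\ref{bog}), the energy in this set is at least $2\pi e^{t_0}(1-C/\Lambda)$.

If $t_0<t_1$, we also have $|\{u\le t_0\}|\ge A_0$. Symmetric rearrangement does not increase the Dirichlet integral \cite{PS}. Comparison with an annulus whose boundary circles enclose areas $A_0$ and $A_1$ therefore gives
\[
\frac12\int_{\{t_0<u<t_1\}}|\nabla u|^2\ge\frac{2\pi(t_1-t_0)^2}{\ln(A_1/A_0)}\ge\frac{\pi(t_1-t_0)^2}{\Lambda+C\ln\Lambda}.
\]
The two regions are disjoint. Adding their energies, with $y=t_1-t_0$, we obtain
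\[
E(\Sigma_z)\ge\Big(1-\frac{C\ln\Lambda}{\Lambda}\Big)\Big(2\pi\kappa e^{-y}+\frac{\pi y^2}{\Lambda}\Big)\ge\Big(1-\frac{C\ln\Lambda}{\Lambda}\Big)\tau .
\]
The final inequality also holds trivially when $E(\Sigma_z)>\tau$.

We discard the planes that pass within distance $\Lambda$ of the origin of the background coordinates. On the remaining planes, the curved and flat energy densities differ by a factor $1+O(1/\Lambda)$. Integration over $z$ yields
\begin{equation}
V(L)\ge L\tau\,(1-C\ln\Lambda/\Lambda). \label{lower}
\end{equation}

\subsection{The Monopole-Antimonopole Pair: Upper Bound}

Let $\Gamma$ be the segment $pq$, let $D$ be the distance to it, and use cylindrical coordinates $(\rho,\vartheta,z)$. Put $\ell=\Lambda/\kappa$ and $\Lambda'=\ln(L/\ell)=\Lambda-\ln\Lambda$. We choose
\begin{equation}
u=\begin{cases}-\ln\big(\varepsilon^{-1}+\ln(\ell/D)\big),&D\le\ell,\\ \ln\kappa-w\ln(L/D)/\Lambda',&\ell\le D\le L,\\ \ln\kappa,&D\ge L,\end{cases} \label{trialu}
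\end{equation}
\begin{equation}
a=-h\,d\vartheta,\qquad h=h_0\,(1-D^2/\ell^2)_+,\qquad h_0=\tfrac12(\cos\theta_p-\cos\theta_q). \label{triala}
\end{equation}
Here $\theta_p$ and $\theta_q$ are the polar angles seen from $p$ and $q$. The function $h$ equals $1$ on the open segment and vanishes on the rest of the axis, so the configuration is admissible.

We have $0\le h_0\le\rho/D$. This is clear for $0\le z\le L$, where $D=\rho$. For $z<0$ it follows from $h_0\le\frac12(1+\cos\theta_p)\le\frac12\sin^2\theta_p$, and the case $z>L$ is symmetric. The form $-dh_0\wedge d\vartheta$ is the Coulomb field of the pair. Thus $a$ and $b$ vanish for $D>\ell$, and for $D<\ell$
\[
|a|\le\frac1D,\qquad |\nabla u|=\frac{e^u}{D},\qquad |b|\le\frac1{2|x-p|^2}+\frac1{2|x-q|^2}+\frac2{\ell^2}.
\]

Denote the three terms of the flat energy density by $\mathcal P_1=\frac12|\nabla u|^2$, $\mathcal P_2=\frac12e^{2u}|a|^2$ and $\mathcal P_3=\frac12|b|^2$, with $\mathcal P_3$ set to zero in the cores. A level surface of $D$ has area $2\pi DL+4\pi D^2$. Hence
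\begin{align*}
\int_{D<\ell}(\mathcal P_1+\mathcal P_2)&\le2\pi\varepsilon L+4\pi\varepsilon^2\ell,\\
\int_{D>\ell}\mathcal P_1&\le\frac{\pi w^2L}{\Lambda'}+\frac{2\pi w^2L}{\Lambda'^2},\qquad
\int\mathcal P_3\le C+\frac{CL}{\ell^2}.
\end{align*}
By (\ref{tau}) and (\ref{sizes}), the sum is at most $L\tau(1+C\ln\Lambda/\Lambda)$.

To pass to curved space we need a pointwise bound. Define
\[
\bar{\mathcal P}(\rho)=\rho^{-2}\big(\varepsilon^{-1}+\ln(\ell/\rho)\big)^{-2}+\ell^{-4}\quad(\rho\le\ell),\qquad \bar{\mathcal P}(\rho)=\varepsilon^2\rho^{-2}\quad(\ell<\rho\le L),
\]
and $\bar{\mathcal P}=0$ for $\rho>L$. This function is non-increasing, and $D\ge\rho$. Therefore
\begin{equation}
\begin{gathered}
\mathcal P_1+\mathcal P_2\le C\bar{\mathcal P}(\rho),\qquad \int_0^\infty\bar{\mathcal P}\rho\,d\rho\le C\tau,\\
\mathcal P_3\le C\bar{\mathcal P}(\rho)+C(1+|x-p|)^{-4}+C(1+|x-q|)^{-4}.
\end{gathered} \label{major}
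\end{equation}
Any ball of radius $\Lambda$ thus contains trial energy at most $C(\Lambda\tau+1)=O(L\tau/\Lambda)$. The background changes the density by a bounded factor inside one such ball, and by a factor $1+O(1/\Lambda)$ outside it. Together with (\ref{lower}), this proves the following.

\begin{result}
On each static background specified above, and uniformly for $0<\kappa\le\kappa_0$, the least energy of the pair satisfies, in physical units,
\[
V(L)=\pi f^2L\,\frac{w^2+2w}{\Lambda}\Big[1+O\Big(\frac{\ln\Lambda}{\Lambda}\Big)\Big]\qquad\text{as }\Lambda=\ln(mL)\to\infty .
\]
\end{result}

\section{The Self-Gravitating Pair}

The dilaton couples with gravitational strength, so we must check whether backreaction changes this law. Put $\eta=8\pi Gf^2$, on which constants may now depend. We consider axisymmetric maximal initial data on $\mathbb R^3$ whose metric has the Brill form
\begin{equation}
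\gamma=e^{2\alpha-2U}(d\rho^2+dz^2)+\rho^2e^{-2U}d\vartheta^2 . \label{brill}
\end{equation}
The string is the segment $0\le z\le L$ of the axis. The cores and the condition $\phi\to0$ are as before.

The functions $U$ and $\alpha$ are continuous everywhere and locally Lipschitz off the axis, and $\nabla U\in L^2(\mathbb R^3)$. We require $\alpha=0$ on the axis, which excludes conical defects. At infinity, $U=-\mu/r+o(1/r)$ and $\alpha=o(1/r)$, with first derivatives of the remainders $o(1/r^2)$. In our units the ADM mass is $\mathcal M=8\pi\mu/\eta$.

Additional matter of non-negative energy density is allowed, so the Hamiltonian constraint reads $R_\gamma\ge2\eta\rho_\gamma$. We impose it off the axis, where $R_\gamma$ is assumed locally integrable. Let $M(L)$ be the infimum of $\mathcal M$ over such data.

\subsection{The Mass Formula and the Metric Function $\alpha$}

Write $\Delta_2=\partial_\rho^2+\partial_z^2$, $\Delta=\Delta_2+\rho^{-1}\partial_\rho$ and $h=-a_\vartheta$. The curvature of (\ref{brill}) satisfies
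\begin{equation}
\sigma:=\tfrac12R_\gamma e^{2\alpha-2U}+|\nabla U|^2=-\Delta_2\alpha+2\Delta U , \label{sigma}
\end{equation}
and the constraint implies
\begin{equation}
\sigma\ge|\nabla U|^2+\frac\eta2\Big(|\nabla u|^2+e^{2u+2\alpha}\frac{h^2}{\rho^2}+e^{2U}\frac{|\nabla h|^2}{\rho^2}\Big). \label{ham}
\end{equation}
The last term is omitted in the cores. When $a=-h\,d\vartheta$, (\ref{ham}) is equivalent to the constraint.

For smooth, compactly supported, axisymmetric $\psi\ge0$, equation (\ref{sigma}) gives
\begin{equation}
\int\sigma\psi\rho\,d\rho\,dz=-\int\alpha\,\Delta_2(\rho\psi)\,d\rho\,dz-2\int\nabla U\cdot\nabla\psi\;\rho\,d\rho\,dz . \label{weak}
\end{equation}
The support of $\psi$ may meet the axis. Indeed, cutting $\psi$ off in $\delta<\rho<2\delta$ produces errors bounded by constants times $\sup_{\rho<2\delta}|\alpha|$ and $\|\nabla U\|_{L^2(\rho<2\delta)}$, the supremum being taken on the support of $\psi$. Both tend to zero with $\delta$. Taking $\psi$ to be a cutoff at a large radius yields Brill's formula
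\begin{equation}
\eta\mathcal M=\int\sigma\,d^3x . \label{mass}
\end{equation}

A negative $\alpha$ would lower the cost of the string in (\ref{ham}), so we need to bound $\alpha$ from below. The Dirichlet Green function of $-\Delta_2$ on the half-plane $\rho>0$ is
\begin{equation}
\mathcal G(x,x')=\frac1{4\pi}\ln\Big(1+\frac{4\rho\rho'}{|x-x'|^2}\Big),\qquad \int\mathcal G\,dz'=\min(\rho,\rho'). \label{green}
\end{equation}
Let $\zeta\ge0$ be a test function in the open half-plane. Then $\psi=\mathcal G[\zeta]/\rho$ is non-negative, smooth and $O(r^{-2})$, and may be inserted in (\ref{weak}). Since $\sigma\ge0$, we obtain $\int\alpha\zeta\ge\int\beta\zeta$, where
\[
\beta=-2\,\mathcal G[\rho^{-1}{\rm div}_2Y],\qquad Y=\rho\nabla U .
\]
Hence $\alpha\ge\beta$.

We estimate $\beta$ in $L^2(ds\,dz)$, where $s=\ln\rho$. By density we may take $Y$ smooth and compactly supported in the open half-plane. After Fourier transformation in $z$, the Green function becomes $Q=e^{-|\xi|\rho_>}\sinh(|\xi|\rho_<)/|\xi|$, where $\rho_<$ and $\rho_>$ are the smaller and larger of $\rho,\rho'$. Then
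\[
\hat\beta(\rho)=2\int\Big[\rho'\partial_{\rho'}(Q/\rho')\,\hat Y_\rho-i\xi Q\,\hat Y_z\Big]ds' .
\]
Convexity of $\sinh$ gives $|\xi|Q\le\rho_</(2\rho_>)$. For $\rho'<\rho$, the inequality $0\le\cosh x-x^{-1}\sinh x\le\sinh x$ bounds the first kernel by $|\xi|Q$. For $\rho'>\rho$, its modulus is $|\xi|Q+Q/\rho'$, and $Q\le\rho$. Both kernels are therefore at most $\frac32e^{-|s-s'|}$. The theorems of Young and Plancherel give $\|\beta\|\le C\|Y\|$.

Next, multiply $\Delta_2\beta=2\rho^{-1}{\rm div}_2Y$ by $\rho\beta$ and integrate over the half-plane. Since $\int\beta\,\partial_\rho\beta\,d\rho=0$, we find $\int\rho|\nabla\beta|^2=2\int Y\cdot\nabla\beta$. Hence $\|\partial_s\beta\|\le2\|Y\|$.

Finally, $\sup_s\beta^2\le\int(\beta^2+(\partial_s\beta)^2)\,ds$ and $2\pi\|Y\|^2=\|\nabla U\|_2^2$. With $k(z)=\sup_\rho|\beta(\rho,z)|$ we conclude that, for almost every $z$,
\begin{equation}
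\alpha(\rho,z)\ge-k(z),\qquad\text{where}\quad \int k^2\,dz\le C\|\nabla U\|_2^2 . \label{alpha}
\end{equation}

\subsection{Lower Bound on the Mass}

We split the term $|\nabla U|^2$ in (\ref{ham}) into two halves. Equations (\ref{mass}) and (\ref{alpha}) then give
\begin{equation}
\mathcal M\ge\int_{r_0}^{L-r_0}\big(F(z)+ck^2\big)\,dz,\qquad
F=\pi\int\Big(u_s^2+e^{2u+2\alpha}h^2+e^{2U-2s}h_s^2+\frac{U_s^2}{\eta}\Big)ds , \label{slices}
\end{equation}
where a subscript $s$ denotes a derivative.

We may assume $\mathcal M\le2L\tau$. Then (\ref{trace}) holds for both $\phi$ and $U$. On almost every plane there is consequently a radius $e^{s_1}\in[\Lambda^2e^\Lambda,2\Lambda^2e^\Lambda]$ at which $|\phi|+|U|\le C/\Lambda$.

Suppose that $F(z)\le\tau$. For $s\le0$, the Cauchy-Schwarz inequality and (\ref{sizes}) give
\[
|U(s)|\le C/\Lambda+\sqrt{\eta\tau(s_1-s)/\pi}\le K\ln\Lambda+|s|/2
\]
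with a constant $K$. Put $s_0=-(2K+2)\ln\Lambda$, so that $\int_{-\infty}^{s_0}e^{2s-2U}ds\le\Lambda^{-2}$. The constraint in (\ref{basic}) requires $h\to1$ as $s\to-\infty$. The third term of $F$ therefore yields $|h-1|\le C/\Lambda$ for $s\le s_0$.

The second term of $F$ now shows that $\liminf_{s\to-\infty}e^u=0$. Hence
\[
\pi\int_{-\infty}^{s_0}\big(u_s^2+e^{2u+2\alpha}h^2\big)ds\ge2\pi\Big(1-\frac C\Lambda\Big)e^{-k}\int_{-\infty}^{s_0}|(e^u)_s|\,ds\ge2\pi\Big(1-\frac C\Lambda\Big)e^{-k}e^{u(s_0)} .
\]
Let $y=u(s_1)-u(s_0)$, so that $e^{u(s_0)}\ge(1-C/\Lambda)\kappa e^{-y}$. The interval $(s_0,s_1)$ has length $\Lambda+O(\ln\Lambda)$ and contributes at least $\pi y^2/(s_1-s_0)$ to $F$. By (\ref{tau}) and $e^{-k}\ge1-k$,
\[
F(z)\ge\tau\,(1-C\ln\Lambda/\Lambda)-\tau k(z).
\]
This is also true when $F(z)>\tau$. Since $ck^2-\tau k\ge-C\tau^2$, substitution in (\ref{slices}) gives
\begin{equation}
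M(L)\ge L\tau\,(1-C\ln\Lambda/\Lambda-C\tau). \label{glower}
\end{equation}

\subsection{Construction of Initial Data}

We take the fields (\ref{trialu}) and (\ref{triala}) and construct a time-symmetric metric satisfying (\ref{ham}).

Two consequences of (\ref{green}) will be used. First, if $|S|\le\bar S(\rho)$, then
\begin{equation}
|\mathcal G[S]|\le\int_0^\infty\min(\rho,\rho')\,\bar S(\rho')\,d\rho' . \label{gbound}
\end{equation}
Second, suppose that $\rho S$ is integrable on the half-plane and $S=O(r^{-4})$ at infinity. Then
\begin{equation}
\mathcal G[S]=\frac{\rho}{\pi r^2}\int\rho'S\,d\rho'dz'+O(r^{-2}\ln r). \label{far}
\end{equation}
To see this, note that $\mathcal G=\rho\rho'/(\pi r^2)+O(\rho'|x'|/r^2)$ for $|x'|<r/2$. The remaining region contributes $O(r^{-2})$ by scaling.

Let $\alpha_3=\eta\,\mathcal G[\mathcal P_3]$. Applying (\ref{gbound}) and (\ref{far}) to the majorants in (\ref{major}) gives
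\[
0\le\alpha_3\le C\tau+C(1+|x-p|)^{-1}+C(1+|x-q|)^{-1}.
\]
With $\mu_0=\eta L\tau$ and a constant $K'$ to be chosen, define
\[
\sigma=\eta\big(\mathcal P_1+e^{2\alpha_3+2K'\tau}\mathcal P_2+\mathcal P_3\big)+\frac{\mu_0^2}{(L^2+r^2)^2},\qquad 8\pi\mu=\int\sigma\,d^3x,
\]
\[
U=-\frac{\mu}{\sqrt{L^2+r^2}},\qquad \alpha=\mathcal G[\sigma-2\Delta U].
\]
Then (\ref{sigma}) holds. By (\ref{gbound}) and dominated convergence, $\alpha\to0$ uniformly at the axis. The source $\sigma-2\Delta U$ has zero integral over $\mathbb R^3$, so (\ref{far}) gives $\alpha=O(r^{-2}\ln r)$. The required decay of $\nabla\alpha$ follows from standard elliptic estimates.

The weight multiplying $\mathcal P_2$ is bounded. It equals $1+O(\tau+1/\Lambda)$ outside the balls of radius $\Lambda$ around $p$ and $q$. The last term of $\sigma$ integrates to $\pi^2\mu_0^2/L=O(L\tau^2)$. The estimates of Section 5.4 therefore give
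\begin{equation}
\mathcal M=8\pi\mu/\eta\le L\tau\,(1+C\ln\Lambda/\Lambda+C\tau). \label{gupper}
\end{equation}
In particular $\mu\le\mu_0$ for large $\Lambda$, so that $|\nabla U|^2\le\mu_0^2/(L^2+r^2)^2$.

It remains to verify (\ref{ham}). Since $\Delta U\ge0$, equations (\ref{major}) and (\ref{gbound}) give
\[
\alpha\le\mathcal G[\sigma]\le\alpha_3+C_1(1+e^{2K'\tau})\tau ,
\]
with $C_1$ independent of $K'$. Choose $K'=3C_1$, and take $\Lambda$ so large that $e^{2K'\tau}\le2$. Then $\alpha\le\alpha_3+K'\tau$. As $U\le0$, every term on the right side of (\ref{ham}) is bounded by the corresponding term of $\sigma$. The excess is supplied by dust at rest. Combining (\ref{glower}), (\ref{gupper}) and (\ref{sizes}), we arrive at our final statement.

\begin{result}
For fixed $Gf^2$, and uniformly for $0<\kappa\le\kappa_0$, the least ADM mass of the axisymmetric data described above satisfies, in physical units,
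\[
M(L)=\pi f^2L\,\frac{w^2+2w}{\Lambda}\Big[1+O\Big(\frac{(\ln\Lambda)^2}{\Lambda}\Big)\Big]\qquad\text{as }\Lambda=\ln(mL)\to\infty .
\]
\end{result}

\section{Conclusion}

The obstruction reported in \cite{ACCC} follows from the torsion equation alone, for any metric, dilaton and axial current. An isolated monopole remains impossible at finite energy even with a visible string. Pairs do have finite energy, provided the dilaton is anisotropic and drives the photon mass to zero along the string.

The pair energy has two regimes, both covered by Results 2 and 3. For $1\ll\Lambda\ll1/\kappa$ we have $w\simeq\kappa\Lambda$, and $V\simeq mgfL$. Confinement is then linear, with a tension that involves no cutoff. At fixed couplings and $L\to\infty$ we have $w\sim\ln\Lambda$, and
\[
V(L)\sim M(L)\sim\pi f^2\,L\,\frac{(\ln\ln mL)^2}{\ln mL}.
\]
The monopoles are confined, since the energy is unbounded. However, the asymptotic string tension $\lim V/L$ vanishes, and the leading coefficient depends only on the normalization of the dilaton.

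These statements concern the classical theory with a massless dilaton. They determine infima of the energy, and do not assert that minimizers exist. With backreaction, we have treated the pair only in the axisymmetric class (\ref{brill}), which allows additional matter and demands only continuity of the metric across the axis. Removing that symmetry assumption remains an open problem.

\end{document}
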